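\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{\bf Inference by Secant Updating:\\ A Free-Lunch Bootstrap without Hessians or Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free-lunch bootstrap obtains estimates and standard errors from one run of Newton's method on resampled batches. Its theory requires the Hessian of a smooth, strongly convex objective on every batch. This paper proves that the ordinary BFGS update can replace the Hessian, and that the batch objectives need be neither smooth nor convex. Resampling noise forces the BFGS matrix to converge to the inverse of the population Hessian from any positive definite starting matrix, even when the sample has no Hessian. After a polylogarithmic burn-in, each iteration reproduces a bootstrap estimate with two gradient evaluations. Batches slightly larger than $\sqrt n$ suffice, including in quantile regression. The same conclusions hold for Broyden's update in GMM and simulation-based estimation with discontinuous moments, where no derivative of any order is computed. No smoothing bandwidth, line search or eigenvalue regularization is used.
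\end{abstract}

\section{Introduction}

Standard errors are hardest to obtain when the sample objective is complicated or not differentiable. In quantile regression the sandwich formula involves an unknown density. In simulated models of discrete choice the moments are step functions of the parameters, so numerical derivatives depend on a step size. The bootstrap avoids these choices, but it solves a difficult optimization problem hundreds of times.

Forneron and Ng (2020) observed that optimization and resampling can share one loop. If Newton's method is run with a fixed learning rate on a newly resampled batch at each iteration, then the mean of the iterates estimates the parameter and their rescaled dispersion estimates its sampling variance. Their theory has two limitations, both of which they point out. First, it needs the Hessian of every batch. Their fastest computations use the BFGS approximation instead, and they leave its validity open. The obstacle is that BFGS matrices need not converge to the Hessian, even for a quadratic objective. Second, it needs smoothness, which excludes the models just mentioned.

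This paper removes both limitations. We run BFGS on resampled batches of size $m$ and place smoothness and convexity conditions only on the \emph{population} objective. The individual scores need only be continuous in mean square, with some exponent $\beta\in(0,1]$. Smooth scores have $\beta=1$ and scores with jumps typically have $\beta=1/2$. Up to logarithmic factors, Theorem \ref{th:main} shows that after a burn-in every BFGS matrix is within $m^{-\beta/2}$ of the inverse population Hessian. It also shows that every iteration solves the bootstrap problem for its batch to within $m^{-(1+\beta)/2}$. Theorem \ref{th:inf} deduces that the run gives an estimator equivalent to the full-sample one, consistent standard errors and valid intervals. Theorem \ref{th:gmm} extends these results to moment conditions that are discontinuous, over-identified or simulated, with a criterion that may be non-convex even in the population.

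The reason is that resampling repairs two defects of secant methods. A deterministic run learns curvature only along the directions it travels, whereas a resampled run keeps moving in all directions. A deterministic run also takes ever shorter steps, so on a non-smooth objective its secants end up measuring individual kinks. The steps of a resampled run settle at the scale $m^{-1/2}$. This is long enough to average over many kinks and short enough to measure local curvature. The main difficulty is that the step, the secant error and the matrix are generated by the same batches, and the matrix is not known in advance to be bounded.

The results are asymptotic, for independent data and a fixed number of parameters. In the smooth case our conditions on $m$ are stronger than those of Forneron and Ng by logarithmic factors. We report no simulations.

The paper proceeds as follows. Section \ref{sec:lit} reviews quasi-Newton methods. Section \ref{sec:alg} presents the algorithm and Section \ref{sec:theory} derives the properties of its draws. Section \ref{sec:ex} gives examples. Section \ref{sec:gmm} treats moment-based and simulation-based estimation. The longer proofs are in the Appendix.

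\section{Review of the Related Literature}\label{sec:lit}

A quasi-Newton method takes the step $s=-\gamma Pg$, where $g$ is the current gradient and $P$ approximates the inverse Hessian. It then records the change $y$ in the gradient. The BFGS update is
\begin{equation}\label{eq:bfgs}
P_+=\Big(I-\frac{sy'}{y's}\Big)P\Big(I-\frac{ys'}{y's}\Big)+\frac{ss'}{y's}.
\end{equation}
It preserves positive definiteness when $y's>0$. In terms of $A=P^{-1}$, it reads $A_+=A-Ass'A/(s'As)+yy'/(y's)$.

The classical analyses of Broyden, Dennis and Mor\'e (1973) and Byrd and Nocedal (1989) show that $A$ becomes accurate along the steps. That is enough for fast optimization but not for standard errors, since the limit of $A$ may differ from the Hessian (Ge and Powell, 1983). Convergence of the whole matrix has been obtained by assuming that the steps are uniformly linearly independent (Conn, Gould and Toint, 1991, for the symmetric rank-one update). It has also been obtained by probing the exact Hessian along separately drawn random directions (Gower and Richt\'arik, 2017; Kovalev et al., 2020). On non-smooth convex functions BFGS often works well (Lewis and Overton, 2013), but it can converge to a non-optimal point (Xie, 2026).

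\subsection{Stochastic Quasi-Newton Methods}

Schraudolph, Yu and G\"unter (2007) proposed computing both gradients in $y$ on the same batch, as we do. Convergence results for such methods usually bound the eigenvalues of $P$ by regularization or limited memory (Mokhtari and Ribeiro, 2014, 2015; Byrd et al., 2016). They do not identify a limit for $P$. Shi et al.\ (2022) emphasize that short steps produce unreliable secants when gradients are inexact.

The closest work is Forneron (2024), who proves the validity of a resampled quasi-Newton bootstrap with an update designed for the purpose. That update regresses at least $d$ stored Hessian-vector products on their directions, injects new directions if the regression is ill-conditioned, and regularizes the result. It requires a smooth, strictly convex sample objective. We know of no earlier result that validates inference from the BFGS update itself, or that shows its matrix recovering a Hessian which exists only in the population.

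\section{Estimation and Inference by Resampled BFGS}\label{sec:alg}

Let $z_1,\dots,z_n$ be iid. Let $\psi(\theta;z)$ be the score of one observation at $\theta\in\mathbb R^d$, that is, a gradient or subgradient of its loss. Write
\[
G(\theta)=\E\psi(\theta;z),\qquad G_n(\theta)=\frac1n\sum_{i=1}^n\psi(\theta;z_i).
\]
The target $\theta^0$ solves $G(\theta^0)=0$. Batch $b$ consists of $m$ observations drawn with replacement from the data, and $G^{(b)}(\theta)$ is its average score. We write $\Pp^\star$ and $\E^\star$ for probability and expectation given the data. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$.

\begin{algorithm}[H]
\caption{Resampled BFGS}\label{alg:bfgs}
\begin{algorithmic}
\State \textbf{Input:} $\theta_0$; a positive definite $P_0$; batch size $m$; burn-in length $b_0$; number of draws $B$; learning rates $\gamma_0$ and $\gamma$; threshold $\tau\ge0$. Put $N=b_0+B$.
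\For{$b=0,\dots,N-1$}
\State Draw batch $b+1$ and compute $g_b=G^{(b+1)}(\theta_b)$.
\State Set $s_b=-\gamma_0P_bg_b$ if $b<b_0$, and $s_b=-\gamma P_bg_b$ otherwise.
\State Set $\theta_{b+1}=\theta_b+s_b$ and $y_b=G^{(b+1)}(\theta_{b+1})-g_b$.
\State If $|s_b|>\tau$ and $y_b's_b>0$, obtain $P_{b+1}$ from (\ref{eq:bfgs}). Otherwise set $P_{b+1}=P_b$.
\EndFor
\State \textbf{Output:} the means $\bar\theta$ and $\bar g$ of $\theta_b$ and $g_b$ over $b_0\le b<N$, together with
\[
\check\theta=\bar\theta-P_N\bar g,\qquad
\widehat V=\frac{m}{\phi(\gamma)B}\sum_{b=b_0}^{N-1}(\theta_b-\bar\theta)(\theta_b-\bar\theta)',\qquad
\phi(\gamma)=\frac{\gamma}{2-\gamma}.
\]
\end{algorithmic}
\end{algorithm}

The mean $\bar\theta$ and the scaling $m/\phi(\gamma)$ are those of Forneron and Ng. The correction $\check\theta$ uses quantities already computed, and it permits smaller batches when the score is discontinuous. A draw costs two batch gradients and $O(d^2)$ arithmetic operations.

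The threshold $\tau$ discards secants from unusually short steps. It does not enter any secant or any average. Proposition \ref{prop:tau} shows that one may take $\tau=0$ when the score is smooth or the run has polylogarithmic length.

\subsection{A Quadratic Example}

Suppose $\psi(\theta;z)=\theta-z$, so that the Hessian is $I$ and $y=s$. With $u=s/|s|$, the update becomes
\[
P_+-I=(I-uu')(P-I)(I-uu').
\]
Each iteration removes the error in $P$ along one direction. Without resampling, if the initial gradient is an eigenvector of $P_0$, then all steps are parallel and the other $d-1$ eigenvalues are never corrected. With resampling, the gradient has a fresh random component in every direction at every iteration.

In general the secants are inexact and we have no prior bound on $P$ or $P^{-1}$. We therefore measure the error by
\[
J(P)=\tr P+\tr P^{-1}-2d=\sum_{j=1}^d\frac{(\lambda_j-1)^2}{\lambda_j},
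\]
where the $\lambda_j$ are the eigenvalues of $P$. This is a symmetric relative of the trace-determinant function of Byrd and Nocedal (1989). Its useful feature is that secant errors enter only through their square.

\begin{lemma}\label{lem:alg}
Let $P$ be positive definite, let $s\neq0$ be a multiple of $Pg$, and suppose $|y-s|\le\varepsilon|s|$ with $\varepsilon\le1/2$. Then $y's>0$ and
\[
J(P_+)\le J(P)-D+4\varepsilon^2(1+\|P\|),\qquad D=\frac{|(I-P)g|^2}{g'Pg}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:alg}:} Let $A=P^{-1}$ and $u=s/|s|$. Write $y/|s|=h(u+v)$ with $v\perp u$. Then $|h-1|\le\varepsilon$ and $h|v|\le\varepsilon$, so $y's=h|s|^2>0$. The matrix $T=I-ys'/(y's)$ equals $I-uu'-vu'$, and hence $TT'=I-uu'+vv'$. The two forms of the update give
\[
\tr P_+=\tr P-u'Pu+v'Pv+\frac1h,\qquad
\tr A_+=\tr A-\frac{|Au|^2}{u'Au}+h+h|v|^2.
\]
Adding them,
\[
J(P_+)-J(P)=-\Big(\frac{|Au|^2}{u'Au}+u'Pu-2\Big)+\frac{(h-1)^2}{h}+h|v|^2+v'Pv.
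\]
Since $u'Pu\ge1/(u'Au)$, the term in parentheses is at least $|(A-I)u|^2/(u'Au)=D$. The last three terms are at most $2\varepsilon^2$, $2\varepsilon^2$ and $4\varepsilon^2\|P\|$.\qed

\section{Properties of the Draws $\theta_b$}\label{sec:theory}

The argument has three parts. The iterates first reach a shrinking neighborhood of $\theta^0$, while $P_b$ stays bounded but may be inaccurate. Resampling noise then corrects $P_b$. From that point on the draws follow an autoregression driven by bootstrap estimates.

Throughout, $\Theta$ is a compact convex set with $\theta^0$ in its interior, and suprema are assumed measurable.

\begin{assumption}\label{as:score}
$G(\theta^0)=0$, and for some $c,C>0$ and $\beta\in(0,1]$:
\begin{itemize}
\item[i.] $F(z)=\sup_{\theta\in\Theta}|\psi(\theta;z)|$ satisfies $\E\exp(cF(z))<\infty$;
\item[ii.] $\E\sup_{\theta'\in\Theta,\,|\theta'-\theta|\le r}|\psi(\theta';z)-\psi(\theta;z)|^2\le Cr^{2\beta}$ for all $\theta\in\Theta$ and $r>0$;
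\item[iii.] $\Sigma=\var\psi(\theta^0;z)$ is positive definite.
\end{itemize}
\end{assumption}

Condition ii.\ is the usual mean-square continuity condition for non-smooth estimators (Andrews, 1994; Chen, Linton and Van Keilegom, 2003). It allows jumps.

\begin{assumption}\label{as:pop}
$G=\nabla Q$ for a function $Q$ whose Hessian $H(\theta)$ is positive definite and Lipschitz on $\Theta$. The starting values $\theta_0\in\Theta$ and $P_0$ are fixed, and $\{\theta\in\Theta:Q(\theta)\le Q(\theta_0)\}$ lies in the interior of $\Theta$.
\end{assumption}

If $Q$ has a positive definite, locally Lipschitz Hessian on all of $\mathbb R^d$, then every $\theta_0$ is admissible: take $\Theta$ to be a large ball. We write $H=H(\theta^0)$.

\begin{assumption}\label{as:tune}
For constants $\epsilon>0$, $k>0$, $a>1$ and $\gamma\in(0,1]$:
\begin{itemize}
\item[i.] $n^\epsilon\le m\le n$, $B/\log n\to\infty$ and $B\le n^k$;
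\item[ii.] $b_0/\log^3n\to\infty$, $b_0\le\log^kn$ and $\gamma_0\ge1/\log n$;
\item[iii.] $\tau=m^{-1/2}(\log n)^{-a}$.
\end{itemize}
\end{assumption}

We will also need $\gamma_0$ to be below a constant $\bar\gamma$ that depends on the problem. The choice $\gamma_0=1/\log n$ meets this requirement in every problem for large $n$. The sampling rate $\gamma$ is unrestricted in $(0,1]$.

The letters $c$ and $C$ denote positive constants that do not depend on $n$, and inequalities are asserted for large $n$. We write $\tO(r_n)$ for a term bounded by $C(\log n)^Cr_n$, and $\tO_p(r_n)$ if the bound holds with probability tending to one. Let
\[
e_b=\theta_b-\theta^0,\qquad \zeta_b=G^{(b)}(\theta^0),\qquad R_b=G^{(b)}-G.
\]

\subsection{Convergence of $\theta_b$ during the Burn-in}

The following lemma collects everything we need about the batches.

\begin{lemma}\label{lem:batch}
Under Assumptions \ref{as:score} and \ref{as:tune}, there are sets of samples $\mathcal X_n$ with $\Pp(\mathcal X_n)\to1$ on which the following hold for all $\theta,\theta'\in\Theta$.
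\begin{itemize}
\item[i.] There is an event $\Omega$ with $\Pp^\star(\Omega)\ge1-C/n$ on which, for all $b\le N$,
\begin{gather*}
|\zeta_b|\le\eta:=C\sqrt{\log n/m},\\
|R_b(\theta)-R_b(\theta')|\le C(\log n)^2m^{-\beta/2}\big(|\theta-\theta'|+m^{-1/2}\big).
\end{gather*}
\item[ii.] $|G_n(\theta^0)|\le C\sqrt{\log n/n}$, $\ \E^\star|G^{(b)}(\theta)-G_n(\theta)|^2\le C/m$, and
\[
|G_n(\theta)-G(\theta)-G_n(\theta^0)|\le C(\log n)^2n^{-1/2}\big(|\theta-\theta^0|+n^{-1/2}\big)^\beta.
\]
\item[iii.] For all unit vectors $w$, real $t$ and $x>0$,
\[
\Pp^\star\big(|\sqrt m\,w'\zeta_b-t|\le x\big)\le C(x+m^{-1/2}).
\]
Along any sequence of samples in $\mathcal X_n$, the vector $\sqrt m\,(\zeta_b-G_n(\theta^0))$ has bounded fourth moments and converges in distribution to $\mathcal N(0,\Sigma)$.
\end{itemize}
\end{lemma}

From now on we fix a sample in $\mathcal X_n$ and put $\delta=(\log n)^{a+3}m^{-\beta/2}$. Note that $\eta=o(\delta)$ and that $\delta$ decays like a power of $n$. On $\Omega$, part i.\ gives
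\begin{align}
|G^{(b)}(\theta)-G(\theta)-\zeta_b|&\le\delta\big(|\theta-\theta^0|+m^{-1/2}\big),\label{eq:E1}\\
|R_b(\theta)-R_b(\theta')|&\le\delta|\theta-\theta'|\quad\text{if }|\theta-\theta'|>\tau.\label{eq:E2}
\end{align}
The second bound is uniform in $\theta'$. It therefore applies to $s_b$, even though $s_b$ is computed from the same batch as $y_b$.

BFGS is equivariant under linear changes of parameters. In the proofs for Algorithm \ref{alg:bfgs} we use coordinates in which $H=I$, and we write $J_b=J(P_b)$. The threshold then acts on an equivalent norm, which affects only constants.

\begin{lemma}\label{lem:burn}
Under Assumptions \ref{as:score}--\ref{as:tune}, there are constants $\bar\gamma$, $\bar J$ and $C_1$ such that the following holds on $\Omega$ if $\gamma_0\le\bar\gamma$. For all $b\le b_0$, $\theta_b\in\Theta$ and $J_b\le\bar J$. For $C_1\log^2n\le b\le b_0$, $|e_b|\le C_1\eta$.
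\end{lemma}

The proof shows that a step is either close to a damped Newton step, and lowers $Q$, or else improves $P_b$ by a fixed amount. Steps of the second kind can occur only a bounded number of times.

\subsection{Convergence of $P_b$ to the Inverse Hessian}

Let $w_b$ be a unit eigenvector of $P_b$ for the eigenvalue farthest from one. Call iteration $b$ \emph{informative} if
\begin{equation}\label{eq:info}
|w_b'(He_b+\zeta_{b+1})|\ge c_0m^{-1/2}.
\end{equation}
Both $w_b$ and $e_b$ are determined before batch $b+1$ is drawn. By Lemma \ref{lem:batch} iii., we can fix $c_0>0$ so that (\ref{eq:info}) has probability at least $1/2$ given any history. Let $\ell=\lceil\log_2(nN)\rceil$. By a union bound, with probability at least $1-1/n$, every $\ell$ consecutive iterations contain an informative one. We add this requirement to $\Omega$.

\begin{lemma}\label{lem:learn}
Fix constants $C_2$ and $\bar J$. On $\Omega$, suppose that $|e_b|\le C_2\eta$ for $b'\le b\le b''$ and that $J_b\le\bar J$ for $b'\le b<b''$. Then
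\[
J_{b''}\le2J_{b'}\exp\{-c(b''-b')/\log^2n\}+C\delta^2\log^2n.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:learn}:} Let $b'\le b<b''$. By (\ref{eq:E1}) and the Lipschitz continuity of $H(\cdot)$,
\begin{equation}\label{eq:g}
g_b=He_b+\zeta_{b+1}+O(\delta\eta),\qquad |g_b|\le C\eta.
\end{equation}
If $|s_b|>\tau$, then (\ref{eq:E2}) gives $|y_b-Hs_b|\le C\delta|s_b|$. Lemma \ref{lem:alg} shows that the update is performed and that $J_{b+1}\le J_b-D_b+C\delta^2$. Otherwise $J_{b+1}=J_b$.

Since $J_b\le\bar J$, the eigenvalues of $P_b$ are bounded above and away from zero. Thus $J_b\le C\|I-P_b\|^2$. Both learning rates are at least $1/\log n$, so
\begin{equation}\label{eq:gain}
D_b\ge cJ_b\frac{(w_b'g_b)^2}{|g_b|^2},\qquad |s_b|\ge\frac{c\,|w_b'g_b|}{\log n}.
\end{equation}
If $b$ is informative, then $|w_b'g_b|\ge c_0m^{-1/2}/2$ because $\delta\eta=o(m^{-1/2})$. Hence $|s_b|>\tau$ and $D_b\ge cJ_b/\log n$. In all cases,
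\[
J_{b+1}\le\Big(1-\frac{c}{\log n}\mathbf 1\{b\text{ is informative}\}\Big)J_b+C\delta^2.
\]
Iterate this inequality, using one informative iteration in each block of length $\ell=O(\log n)$.\qed

\subsection{Asymptotic Validity for Frequentist Inference}

Define the linear approximations to the full-sample and bootstrap estimates by
\[
\theta_n^L=\theta^0-H^{-1}G_n(\theta^0),\qquad \theta_L^{(b)}=\theta^0-H^{-1}\zeta_b.
\]
The central limit theorem gives $\sqrt n(\theta_n^L-\theta^0)\overset{d}{\to}\mathcal N(0,V)$, where $V=H^{-1}\Sigma H^{-1}$.

\begin{theorem}\label{th:main}
Suppose Assumptions \ref{as:score}--\ref{as:tune} hold and $\gamma_0\le\bar\gamma$. With probability tending to one, uniformly over the iterations after the burn-in, $|e_b|\le C\eta$ and
\begin{align}
\|P_b-H^{-1}\|&=\tO(m^{-\beta/2}),\label{eq:P}\\
\theta_{b+1}&=(1-\gamma)\theta_b+\gamma\,\theta_L^{(b+1)}+\tO(m^{-(1+\beta)/2}).\label{eq:AR}
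\end{align}
\end{theorem}

In (\ref{eq:AR}), $\theta_L^{(b+1)}$ can be replaced by an actual bootstrap estimate. To see this, let $\theta\in\Theta$ satisfy $|G^{(b)}(\theta)|=\tO(m^{-(1+\beta)/2})$. Since $|G(\theta)|\ge c|\theta-\theta^0|$, the bound (\ref{eq:E1}) gives first $|\theta-\theta^0|\le C\eta$ and then $\theta=\theta_L^{(b)}+\tO(m^{-(1+\beta)/2})$.

Thus the autoregression that Forneron and Ng derive exactly for Newton's method in least squares holds approximately for BFGS in all these models. For $\beta=1/2$ the remainder is $m^{-3/4}$ up to logarithms. This is the order by which an exactly computed sample quantile differs from its own linear approximation (Kiefer, 1967).

\begin{theorem}\label{th:inf}
Under the conditions of Theorem \ref{th:main}:
\begin{itemize}
\item[i.] The two point estimates satisfy
\begin{align*}
\bar\theta-\theta_n^L&=O_p\big((mB)^{-1/2}\big)+\tO_p\big(m^{-(1+\beta)/2}\big),\\
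\check\theta-\theta_n^L&=O_p\big((mB)^{-1/2}\big)+\tO_p\big(m^{-1}+m^{-1/2-\beta}+n^{-1/2}m^{-\beta/2}\big).
\end{align*}
\item[ii.] $\widehat V\to V$ in probability. The empirical distribution of $\sqrt{m/\phi(\gamma)}\,(\theta_b-\bar\theta)$ over $b_0\le b<N$ converges weakly to $\mathcal N(0,V)$, in probability.
\end{itemize}
In particular, if $\beta\ge1/2$, $m\ge n^{1/2+\epsilon}$ and $mB/n\to\infty$, then
\[
\widehat V^{-1/2}\sqrt n\,(\check\theta-\theta^0)\overset{d}{\to}\mathcal N(0,I).
\]
For any $\beta$, the same holds for both $\bar\theta$ and $\check\theta$ if $m\ge n^{1/(1+\beta)+\epsilon}$ and $mB/n\to\infty$.
\end{theorem}

Wald intervals are therefore valid. So are intervals formed from the quantiles of $\check\theta+\sqrt{m/(n\phi(\gamma))}\,(\theta_b-\bar\theta)$. The run evaluates $2mN$ individual scores. With $m=n^{3/5}$, for example, estimation and inference together cost a number of passes through the data that may diverge arbitrarily slowly.

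\begin{proposition}\label{prop:tau}
Theorems \ref{th:main} and \ref{th:inf} also hold with $\tau=0$ in either of two cases:
\begin{itemize}
\item[i.] $\psi$ is continuously differentiable in $\theta$, and its Jacobian satisfies the bounds in Assumption \ref{as:score} i.--ii.;
\item[ii.] $N$ is at most a fixed power of $\log n$.
\end{itemize}
\end{proposition}

Case i.\ is the smooth setting in which the validity of BFGS was left open. Case ii.\ shows that with $m=n$ the textbook update gives valid inference for discontinuous scores as well.

\subsection{Relation to Other Bootstrap and Derivative Estimators}

The shortcuts of Davidson and MacKinnon (1999), Andrews (2002) and Kline and Santos (2012) start from a converged estimate and use a Hessian or an approximation to it. Honor\'e and Hu (2017) also start from a converged estimate, and they solve one-dimensional problems. For non-smooth estimating equations, the population slope can be estimated by differencing (Hong, Mahajan and Nekipelov, 2015) or by random perturbations of order $n^{-1/2}$ (Brown and Wang, 2005; Zeng and Lin, 2008). The last two papers contain the idea that sampling variation sets a suitable scale for smoothing. Here the optimizer generates such perturbations itself, and no preliminary estimate is needed.

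Averaged stochastic gradient descent also supports inference without Hessians (Fang, Xu and Yang, 2018; Lee et al., 2025). It uses vanishing learning rates and does not adapt its steps to the curvature. By (\ref{eq:AR}), the persistence of our draws is $1-\gamma$ whatever the condition number of $H$.

\section{Examples}\label{sec:ex}

\paragraph{Example 1: Quantile Regression.} Let $\psi(\theta;y,x)=x(\mathbf 1\{y\le x'\theta\}-\alpha)$ with $\alpha\in(0,1)$. Suppose $x$ is bounded and $\E xx'$ is positive definite. Suppose also that the conditional density $f(y|x)$ is positive, bounded, and Lipschitz in $y$ uniformly in $x$. Then $H(\theta)=\E[f(x'\theta|x)xx']$ is positive definite and Lipschitz.

The score can change within distance $r$ of $\theta$ only if $|y-x'\theta|\le r|x|$, and this has probability $O(r)$. Hence $\beta=1/2$. Moreover $\Sigma-\min(\alpha,1-\alpha)^2\E xx'$ is positive semi-definite. The assumptions hold for every starting value, whether or not the conditional quantile is linear. Every batch objective is piecewise linear, yet $P_b$ estimates $(\E[f(x'\theta^0|x)xx'])^{-1}$ at the rate $m^{-1/4}$ up to logarithms.

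\paragraph{Example 2: Probit and Logit.} Suppose the regressors are bounded, $\E xx'$ is positive definite, and the population likelihood has a maximizer. Then the assumptions hold with $\beta=1$ for every starting value, and Proposition \ref{prop:tau} i.\ applies. We need no bound on the curvature of each batch.

\section{Implications for Moment-Based and Simulation-Based Estimation}\label{sec:gmm}

When moment conditions are discontinuous, the GMM criterion has no useful gradient. Examples are the frequency simulators of McFadden (1989) and Pakes and Pollard (1989), and instrumental variable quantile regression. Secant updating can then be applied to the moments themselves.

Let $\psi(\theta;z)\in\mathbb R^p$ with $p\ge d$ and $z=(x,u)$. Here $x$ is an observation and $u$ is an independent simulation draw, which is absent in ordinary GMM. A batch pairs each resampled $x$ with one new draw of $u$. Both evaluations within an iteration use the same draws. Now $G_n(\theta)=n^{-1}\sum_i\E_u\psi(\theta;x_i,u)$ is the infeasible moment vector that has no simulation error. Let $W_n$ be a weighting matrix that converges in probability to a positive definite $W$.

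\begin{assumption}\label{as:gmm}
$G$ has a Lipschitz Jacobian $H(\theta)$ on $\Theta$. For a given $d\times p$ matrix $S$, the matrix $SH(\theta)$ is non-singular on $\Theta$, and $\theta^0$ is the only zero of $SG$ in $\Theta$. The starting value $\theta_0\in\Theta$ is fixed, and $\{\theta\in\Theta:|SG(\theta)|\le|SG(\theta_0)|\}$ lies in the interior of $\Theta$.
\end{assumption}

The matrix $S$ selects just-identifying combinations of the moments for the burn-in. If $p=d$ one can take $S=I$. The assumption holds for all $\theta_0$ near $\theta^0$ whenever $SH(\theta^0)$ is non-singular. By Hadamard's theorem, it holds for every $\theta_0$ if $SG$ is a proper map of $\mathbb R^d$ with a non-singular, locally Lipschitz Jacobian. Convexity plays no role. Forneron and Zhong (2023) use rank conditions of this kind for Gauss--Newton iterations with exact derivatives.

\begin{algorithm}[H]
\caption{Resampled Broyden}\label{alg:broyden}
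\begin{algorithmic}
\State Run Algorithm \ref{alg:bfgs} from any fixed $p\times d$ matrix $A_0$, with the following changes.
\State \textbf{Burn-in:} set $s_b=-\gamma_0(SA_b)^{-1}Sg_b$, shortened if necessary to length $\sqrt{\gamma_0}\,|Sg_b|$. If $SA_b$ is singular, let $s_b$ be a null vector of $SA_b$ of that length.
\State \textbf{Sampling:} set $P_b=(A_b'W_nA_b)^{-1}A_b'W_n$ and $s_b=-\gamma P_bg_b$.
\State \textbf{Update:} if $|s_b|>\tau$, set $A_{b+1}=A_b+(y_b-A_bs_b)s_b'/|s_b|^2$. Otherwise set $A_{b+1}=A_b$.
\end{algorithmic}
\end{algorithm}

The update is that of Broyden (1965). Li and Fukushima (2000) globalize it for smooth equations with a line search. Forneron (2023) handles non-smooth moments by smoothing the Jacobian with a chosen bandwidth and adding a global search, which allows weaker global conditions than ours. Algorithm \ref{alg:broyden} has no bandwidth, and it produces bootstrap draws at two moment evaluations each.

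Let $H^\dagger=(H'W_nH)^{-1}H'W_n$, and let $H^\dagger_0$ be its limit. Put $\Sigma_x=\var(\E_u\psi(\theta^0;x,u))$. The infeasible GMM estimator has asymptotic variance $V_0=H_0^\dagger\Sigma_xH_0^{\dagger\prime}$.

\begin{theorem}\label{th:gmm}
Suppose Assumptions \ref{as:score}, \ref{as:tune} and \ref{as:gmm} hold, and $\gamma_0$ is below a constant that depends on the problem. Then Algorithm \ref{alg:broyden} has the following properties.
\begin{itemize}
\item[i.] $\|A_b-H\|=\tO_p(m^{-\beta/2})$ uniformly after the burn-in. Theorem \ref{th:main} and Theorem \ref{th:inf} i.\ hold with $H^\dagger$ in place of $H^{-1}$. Under the conditions on $m$ and $B$ at the end of Theorem \ref{th:inf}, $\sqrt n(\check\theta-\theta^0)\overset{d}{\to}\mathcal N(0,V_0)$.
\item[ii.] Without simulation, Theorem \ref{th:inf} ii.\ holds with $V=V_0$.
\item[iii.] With simulation, run two chains on the same resampled observations and independent simulation draws. Their sample cross-covariance, multiplied by $m/\phi(\gamma)$, converges in probability to $V_0$.
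\end{itemize}
One may take $\tau=0$ in the two cases of Proposition \ref{prop:tau}.
\end{theorem}

For smooth simulators, Forneron and Ng show that one simulation per resampled observation removes the simulation variance, and they use a second chain for the standard errors. Theorem \ref{th:gmm} gives the same gain when the simulator is discontinuous.

\paragraph{Example 3: Simulated Discrete Choice.} Let $y$ be a vector of choice indicators, and let $y(\theta,u)$ indicate the largest coordinate of $X\theta+u$, where $u$ is non-degenerate Gaussian. Take $\psi=Z(y-y(\theta,u))$ with bounded $X$ and $Z$. A change of size $r$ in $\theta$ can alter the simulated choice only with probability $O(r)$, so $\beta=1/2$. The population moments are smooth. If $\Sigma$ and $SH(\theta^0)$ are non-singular, Theorem \ref{th:gmm} applies from every starting value in a fixed neighborhood of $\theta^0$.

\section{Conclusion}

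The free-lunch bootstrap needs the curvature of the population objective, but neither the user nor the sample has to supply it. On resampled batches, the BFGS and Broyden updates recover it from the steps they already take. One run then gives estimates and valid inference for quantile regression, discontinuous GMM and simulated discrete choice, at two evaluations per draw. Dependent data and a growing number of parameters remain to be studied.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Andrews, D. W. K. (1994): ``Empirical Process Methods in Econometrics,'' \emph{Handbook of Econometrics}, 4.

Andrews, D. W. K. (2002): ``Higher-Order Improvements of a Computationally Attractive $k$-Step Bootstrap for Extremum Estimators,'' \emph{Econometrica}, 70.

Brown, B. M. and Y.-G. Wang (2005): ``Standard Errors and Covariance Matrices for Smoothed Rank Estimators,'' \emph{Biometrika}, 92.

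Broyden, C. G. (1965): ``A Class of Methods for Solving Nonlinear Simultaneous Equations,'' \emph{Mathematics of Computation}, 19.

Broyden, C. G., J. E. Dennis and J. J. Mor\'e (1973): ``On the Local and Superlinear Convergence of Quasi-Newton Methods,'' \emph{Journal of the Institute of Mathematics and Its Applications}, 12.

Byrd, R. H., S. L. Hansen, J. Nocedal and Y. Singer (2016): ``A Stochastic Quasi-Newton Method for Large-Scale Optimization,'' \emph{SIAM Journal on Optimization}, 26.

Byrd, R. H. and J. Nocedal (1989): ``A Tool for the Analysis of Quasi-Newton Methods with Application to Unconstrained Minimization,'' \emph{SIAM Journal on Numerical Analysis}, 26.

Chen, X., O. Linton and I. Van Keilegom (2003): ``Estimation of Semiparametric Models When the Criterion Function Is Not Smooth,'' \emph{Econometrica}, 71.

Conn, A. R., N. I. M. Gould and P. L. Toint (1991): ``Convergence of Quasi-Newton Matrices Generated by the Symmetric Rank One Update,'' \emph{Mathematical Programming}, 50.

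Davidson, R. and J. G. MacKinnon (1999): ``Bootstrap Testing in Nonlinear Models,'' \emph{International Economic Review}, 40.

Fang, Y., J. Xu and L. Yang (2018): ``Online Bootstrap Confidence Intervals for the Stochastic Gradient Descent Estimator,'' \emph{Journal of Machine Learning Research}, 19.

Forneron, J.-J. (2023): ``Noisy, Non-Smooth, Non-Convex Estimation of Moment Condition Models,'' arXiv:2301.07196.

Forneron, J.-J. (2024): ``Estimation and Inference by Stochastic Optimization,'' \emph{Journal of Econometrics}, 238; arXiv:2205.03254.

Forneron, J.-J. and S. Ng (2020): ``Inference by Stochastic Optimization: A Free-Lunch Bootstrap,'' arXiv:2004.09627.

Forneron, J.-J. and L. Zhong (2023): ``Convexity Not Required: Estimation of Smooth Moment Condition Models,'' arXiv:2304.14386.

Ge, R.-P. and M. J. D. Powell (1983): ``The Convergence of Variable Metric Matrices in Unconstrained Optimization,'' \emph{Mathematical Programming}, 27.

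Gower, R. M. and P. Richt\'arik (2017): ``Randomized Quasi-Newton Updates Are Linearly Convergent Matrix Inversion Algorithms,'' \emph{SIAM Journal on Matrix Analysis and Applications}, 38.

Hong, H., A. Mahajan and D. Nekipelov (2015): ``Extremum Estimation and Numerical Derivatives,'' \emph{Journal of Econometrics}, 188.

Honor\'e, B. E. and L. Hu (2017): ``Poor (Wo)man's Bootstrap,'' \emph{Econometrica}, 85.

Kiefer, J. (1967): ``On Bahadur's Representation of Sample Quantiles,'' \emph{Annals of Mathematical Statistics}, 38.

Kline, P. and A. Santos (2012): ``A Score Based Approach to Wild Bootstrap Inference,'' \emph{Journal of Econometric Methods}, 1.

Kovalev, D., R. M. Gower, P. Richt\'arik and A. Rogozin (2020): ``Fast Linear Convergence of Randomized BFGS,'' arXiv:2002.11337.

Lee, S., Y. Liao, M. H. Seo and Y. Shin (2025): ``Fast Inference for Quantile Regression with Tens of Millions of Observations,'' \emph{Journal of Econometrics}, 249.

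Lewis, A. S. and M. L. Overton (2013): ``Nonsmooth Optimization via Quasi-Newton Methods,'' \emph{Mathematical Programming}, 141.

Li, D.-H. and M. Fukushima (2000): ``A Derivative-Free Line Search and Global Convergence of Broyden-Like Method for Nonlinear Equations,'' \emph{Optimization Methods and Software}, 13.

McFadden, D. (1989): ``A Method of Simulated Moments for Estimation of Discrete Response Models without Numerical Integration,'' \emph{Econometrica}, 57.

Mokhtari, A. and A. Ribeiro (2014): ``RES: Regularized Stochastic BFGS Algorithm,'' \emph{IEEE Transactions on Signal Processing}, 62.

Mokhtari, A. and A. Ribeiro (2015): ``Global Convergence of Online Limited Memory BFGS,'' \emph{Journal of Machine Learning Research}, 16.

Pakes, A. and D. Pollard (1989): ``Simulation and the Asymptotics of Optimization Estimators,'' \emph{Econometrica}, 57.

Schraudolph, N. N., J. Yu and S. G\"unter (2007): ``A Stochastic Quasi-Newton Method for Online Convex Optimization,'' \emph{Proceedings of AISTATS}.

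Shi, H.-J. M., Y. Xie, R. Byrd and J. Nocedal (2022): ``A Noise-Tolerant Quasi-Newton Algorithm for Unconstrained Optimization,'' \emph{SIAM Journal on Optimization}, 32.

Xie, Y. (2026): ``BFGS on Convex Nonsmooth Functions: Convergence and Failure,'' arXiv:2611.39599.

Zeng, D. and D. Y. Lin (2008): ``Efficient Resampling Methods for Nonsmooth Estimating Functions,'' \emph{Biostatistics}, 9.\par}

\appendix
\section{Proofs}

If an iterate leaves $\Theta$ or a required inverse does not exist, the run may be continued arbitrarily. The proofs show that neither happens on $\Omega$.

\subsection{Proof of Lemma \ref{lem:batch}}

We allow $z=(x,u)$ as in Section \ref{sec:gmm}. Let $\mu_n$ be the law of one batch element given the data. Then $\mu_nf=n^{-1}\sum_i\E_uf(x_i,u)$ is an iid average with mean $\E f$. Let $\mu^{(b)}$ be the empirical measure of batch $b$.

\emph{Truncation.} Since $mN$ is polynomial in $n$, Assumption \ref{as:score} i.\ gives $M=C\log n$ with
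\[
\E[(1+F)\mathbf 1\{F>M\}]\le\frac{1}{n^2mN}.
\]
By Markov's inequality, $\mu_n[(1+F)\mathbf 1\{F>M\}]\le1/(nmN)$ outside a set of samples of probability $1/n$. For the remaining samples, no element of any batch has $F>M$, except with $\Pp^\star$-probability $1/n$. Replacing $\psi$ by $\psi\mathbf 1\{F\le M\}$ changes $G$ and $G_n$ by at most $1/n$, and it preserves Assumption \ref{as:score} ii. For the next two steps we may thus assume $|\psi|\le M$.

\emph{A finite class.} Let $\mathcal T\ni\theta^0$ be an $n^{-1/\beta}$-net of $\Theta$ of polynomial size. For $t\in\mathcal T$, put
\[
o_t(z)=\sup_{\theta\in\Theta,\,|\theta-t|\le n^{-1/\beta}}|\psi(\theta;z)-\psi(t;z)|,\qquad\text{so that }\ \E o_t^2\le C/n^2.
\]
Let $\mathcal F$ consist of the functions $o_t$ and the coordinates of $\psi(t;\cdot)$ and of $\psi(t;\cdot)-\psi(t';\cdot)$, for $t,t'\in\mathcal T$. These are polynomially many functions, each bounded by $2M$.

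Apply Bernstein's inequality to $f$ and to $f^2$, with a union bound. With probability at least $1-1/n$, for all $f\in\mathcal F$,
\begin{equation}\label{eq:data}
|\mu_nf-\E f|\le C\Big(\sqrt{\frac{\E f^2\log n}{n}}+\frac{\log^2n}{n}\Big),\qquad
\mu_nf^2\le2\E f^2+\frac{C\log^3n}{n}.
\end{equation}
Given such a sample, apply Bernstein's inequality to the batches and use $m\le n$. With $\Pp^\star$-probability at least $1-1/n$, for all $f\in\mathcal F$ and $b\le N$,
\begin{equation}\label{eq:batch}
|\mu^{(b)}f-\E f|\le C\Big(\sqrt{\frac{\E f^2\log n}{m}}+\frac{\log^2n}{m}\Big).
\end{equation}

\emph{Extension to $\Theta$.} The bound on $\zeta_b$ follows from (\ref{eq:batch}) and $m\ge n^\epsilon$. Also $\mu^{(b)}o_t+\E o_t\le C\log^2n/m$. Replacing $\theta$ and $\theta'$ by their nearest points in $\mathcal T$ gives
\[
|R_b(\theta)-R_b(\theta')|\le C(\log n)^2m^{-1/2}\big(|\theta-\theta'|+m^{-1/2}\big)^\beta.
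\]
Since $(r+m^{-1/2})^{\beta-1}\le m^{(1-\beta)/2}$ for $r\ge0$, this proves i. The same argument with (\ref{eq:data}) proves the two bounds on $G_n$ in ii.

\emph{Moments.} Return to the untruncated $\psi$. By the law of large numbers, we may also require on $\mathcal X_n$ that $\mu_nF^4\le C$, and that the variance of $\psi(\theta^0;\cdot)$ under $\mu_n$ be within $o(1)$ of $\Sigma$. The variance bound in ii.\ and the fourth-moment bound in iii.\ follow. The rest of iii.\ follows from the Berry--Esseen theorem, applied to $w'\zeta_b$, and the Cram\'er--Wold device.\qed

\subsection{Proof of Lemma \ref{lem:burn}}

We work on $\Omega$. Let $H_b=H(\theta_b)$ and define
\[
\Phi(\theta)=\sqrt{Q(\theta)-Q(\theta^0)},\qquad \Phi_b=\Phi(\theta_b),\qquad
U_b=\log\big\{\tr(H_bP_b)+\tr(H_b^{-1}P_b^{-1})\big\}\ge0.
\]
On $\Theta$, the function $\Phi$ is Lipschitz, and $\Phi(\theta)$, $|G(\theta)|$ and $|\theta-\theta^0|$ are comparable up to constants. By compactness there is $\varepsilon_0>0$ such that $\{\theta\in\Theta:\Phi(\theta)\le\Phi_0+\varepsilon_0\}$ is at distance at least $\varepsilon_0$ from the boundary of $\Theta$.

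For a constant $\Lambda\ge(U_0+1)/\varepsilon_0$ to be chosen, put
\[
L_b=U_b+\Lambda\Phi_b,\qquad \bar U=L_0+1.
\]
If $L_b\le\bar U$, then $U_b\le\bar U$ and $\Phi_b\le\Phi_0+\varepsilon_0$.

Call iteration $b$ \emph{far} if $|e_b|\ge K\eta$, where $K\ge1$ is a large constant. We will also classify each nonzero step as \emph{good} or \emph{bad}. We claim that the following hold when $\theta_b\in\Theta$, $L_b\le\bar U$ and $\bar\gamma$ is small.
\begin{itemize}
\item[(B1)] $|s_b|\le C\sqrt{\gamma_0}\,(|e_b|+\eta)$, and $\theta_{b+1}\in\Theta$.
\item[(B2)] $U_{b+1}\le U_b+C(|s_b|+\delta)-\kappa\,\mathbf 1\{\text{the step is bad and the matrix is updated}\}$.
\item[(B3)] If $b$ is far, the matrix is updated. If in addition the step is good, then $|s_b|\le C\gamma_0\Phi_b$ and $\Phi_{b+1}\le(1-c\gamma_0)\Phi_b$.
\end{itemize}
Here $c$, $C$ and $K$ do not depend on $\Lambda$ or $\gamma_0$, and $\kappa>0$ depends on them only through $\bar U$. The constants are chosen in the order $K,\Lambda,\bar\gamma$.

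\emph{Proof of (B1).} By (\ref{eq:E1}), $|g_b|\le C(|e_b|+\eta)$. Also $\|P_b\|\le Ce^{\bar U}$. Take $\bar\gamma\le e^{-2\bar U}$, and small enough that $|s_b|<\varepsilon_0$.

\emph{Proof of (B2).} Use coordinates in which $H_b=I$. Their norm is equivalent to the original one, uniformly over $\Theta$. Let $D_b$ be the quantity in Lemma \ref{lem:alg} in these coordinates, and call the step good if $D_b\le1/9$.

If $|s_b|>\tau$, then (\ref{eq:E2}) gives $|y_b-s_b|\le C(|s_b|+\delta)|s_b|\le|s_b|/2$. The update is then performed. By Lemma \ref{lem:alg}, the sum of traces $e^{U_b}$, still measured with $H_b$, becomes at most
\[
e^{U_b}\{1+C(|s_b|+\delta)^2\}-D_b.
\]
Whether or not there is an update, replacing $H_b$ by $H_{b+1}$ multiplies the sum by at most $1+C|s_b|$. Taking logarithms gives (B2) with $\kappa=e^{-\bar U}/9$.

\emph{Proof of (B3).} We keep these coordinates and write $G_b=G(\theta_b)$. For large $K$, (\ref{eq:E1}) gives $|g_b-G_b|\le|G_b|/10$. Then $|s_b|\ge ce^{-\bar U}\eta/\log n>\tau$, so the update is performed.

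For a good step, $|(I-P_b)g_b|^2\le|g_b||P_bg_b|/9$. The ratio $x=|P_bg_b|/|g_b|$ therefore satisfies $(x-1)^2\le x/9$, so $x\le1.4$. It follows that $|(I-P_b)g_b|\le0.4|g_b|$ and $|P_bg_b-G_b|\le0.6|G_b|$. Hence $|s_b|\le1.6\gamma_0|G_b|$ and
\[
Q(\theta_{b+1})-Q(\theta_b)\le-0.4\gamma_0|G_b|^2+C\gamma_0^2|G_b|^2\le-c\gamma_0\Phi_b^2.
\]
This proves (B3).

\emph{Conclusion.} There are three kinds of iteration.
\begin{itemize}
\item For a far good step, $L_{b+1}-L_b\le(C-c\Lambda)\gamma_0\Phi_b+C\delta\le C\delta$, once $\Lambda\ge C/c$.
\item For a far bad step, $L_{b+1}-L_b\le-\kappa+C(1+\Lambda)\sqrt{\gamma_0}+C\delta\le-\kappa/2+C\delta$ and $\Phi_{b+1}\le2\Phi_b$, once $\bar\gamma$ is small.
\item If $b$ is not far, then $|s_b|\le CK\eta$. So $\Phi_{b+1}\le CK\eta$, and $L_{b+1}-L_b\le C\delta$ because $\eta=o(\delta)$.
\end{itemize}
Since $b_0\delta\to0$, induction gives $\theta_b\in\Theta$ and $L_b\le\bar U$ for all $b\le b_0$. This bounds $J_b$. Since $L_b\ge0$, there are at most $n_0=2\bar U/\kappa$ far bad steps. Considering the last iteration before $b$ that was not far, if there is one, we obtain
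\[
\Phi_b\le2^{n_0}\big\{(1-c\gamma_0)^{b-n_0}\Phi_0+CK\eta\big\}.
\]
As $\gamma_0\ge1/\log n$, the right side is $O(\eta)$ once $b\ge C_1\log^2n$.\qed

\subsection{Proof of Theorem \ref{th:main}}

We work on $\Omega$. By Lemma \ref{lem:burn}, Lemma \ref{lem:learn} applies from $b'=\lceil C_1\log^2n\rceil$ to $b''=b_0$. Since $b_0/\log^3n\to\infty$, it gives $J_{b_0}\le C\delta^2\log^2n$.

Choose a constant $J_\ast>0$ such that $J_b\le J_\ast$ implies $\|I-P_bH\|\le1/4$ and $\|P_b\|\le C$. We show by induction that $|e_b|\le C_2\eta$ and $J_b\le J_\ast$ for $b_0\le b\le N$, where $C_2\ge C_1$ is a large constant. Suppose this holds up to $b$. By (\ref{eq:g}), $|g_b-He_b|\le2\eta$. Hence
\[
|e_{b+1}|\le(1-3\gamma/4)|e_b|+2\gamma\|P_b\|\eta\le C_2\eta.
\]
Lemma \ref{lem:learn}, applied from $b_0$ to $b+1$, now gives $J_{b+1}\le C\delta^2\log^2n\le J_\ast$. This completes the induction. It also proves (\ref{eq:P}), because $\|P_b-H^{-1}\|^2\le CJ_b$.

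Finally, (\ref{eq:g}) and (\ref{eq:P}) give
\[
P_bg_b=e_b+H^{-1}\zeta_{b+1}+\tO(m^{-\beta/2}\eta)=\theta_b-\theta_L^{(b+1)}+\tO(m^{-(1+\beta)/2}),
\]
which is (\ref{eq:AR}).\qed

\subsection{Proof of Theorem \ref{th:inf}}

\emph{Part i.} Averaging (\ref{eq:AR}) over $b_0\le b<N$ gives
\[
\bar\theta=\frac1B\sum_b\theta_L^{(b+1)}-\frac{\theta_N-\theta_{b_0}}{\gamma B}+\tO_p(m^{-(1+\beta)/2}).
\]
Given the data, the $\theta_L^{(b)}$ are iid with mean $\theta_n^L$ and variance $O(1/m)$. The middle term is $O(\eta/B)=o((mB)^{-1/2})$. This proves the first expansion.

The terms $\mathbf 1\{\theta_b\in\Theta\}(g_b-G_n(\theta_b))$ are martingale differences with second moments $O(1/m)$. Their average is therefore $O_p((mB)^{-1/2})$. On $\Omega$ we have $|e_b|\le C\eta$, so Lemma \ref{lem:batch} ii.\ gives
\[
G_n(\theta_b)=G_n(\theta^0)+He_b+\tO(m^{-1}+n^{-1/2}m^{-\beta/2}).
\]
Consequently
\begin{equation}\label{eq:gbar}
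\bar g=G_n(\theta^0)+H(\bar\theta-\theta^0)+r,\qquad
r=O_p\big((mB)^{-1/2}\big)+\tO_p\big(m^{-1}+n^{-1/2}m^{-\beta/2}\big).
\end{equation}
Thus $\check\theta-\theta_n^L=(I-P_NH)(\bar\theta-\theta_n^L)-P_Nr$. The second expansion follows from the first and (\ref{eq:P}).

\emph{Part ii.} Extend the iid sequence $\theta_L^{(b)}$ to all integers $b$, and define the stationary autoregression
\[
X_b=\gamma\sum_{j\ge0}(1-\gamma)^j\sqrt m\,\big(\theta_L^{(b-j)}-\theta_n^L\big).
\]
By Lemma \ref{lem:batch} iii., $X_b$ has bounded fourth moments. Truncating the sum shows that it converges in distribution to $\mathcal N(0,\phi(\gamma)V)$, since $\gamma^2\sum_j(1-\gamma)^{2j}=\phi(\gamma)$.

Let $f$ be bounded and Lipschitz, or a polynomial of degree at most two. Write $X_{b+j}=X'+(1-\gamma)^jX_b$, where $X'$ is independent of $X_b$. Comparing $f(X_{b+j})$ with $f(X')$ shows that the covariance of $f(X_b)$ and $f(X_{b+j})$ is at most $C(1-\gamma)^j$ in absolute value. So the average of $f(X_b)$ over $B$ consecutive indices has variance $O(1/B)$. It converges in probability to the mean of $f$ under $\mathcal N(0,\phi(\gamma)V)$.

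By (\ref{eq:AR}), uniformly over $b_0\le b<N$,
\[
\big|\sqrt m\,(\theta_b-\theta_n^L)-X_b\big|\le(1-\gamma)^{b-b_0}O_p\big(\sqrt{\log n}\big)+\tO_p(m^{-\beta/2}).
\]
The average square of the left side tends to zero in probability, because $B/\log n\to\infty$. Also $\sqrt m\,(\bar\theta-\theta_n^L)\to0$ in probability, by part i. This proves ii. The final claims follow from Slutsky's theorem.\qed

\subsection{Proof of Proposition \ref{prop:tau}}

In case i., apply the truncation and net argument of Lemma \ref{lem:batch} to the Jacobian of $\psi$. It gives $\sup_{\theta\in\Theta}\|\nabla R_b(\theta)\|\le C(\log n)^2m^{-1/2}$ for all $b\le N$, with probability tending to one. Since $\Theta$ is convex, (\ref{eq:E2}) then holds for all $\theta$ and $\theta'$. The positivity of $\tau$ was used only to obtain (\ref{eq:E2}).

In case ii., let $N\le\log^kn$ and consider the run with threshold exponent $a>k+1$. On $\Omega$, far iterations of the burn-in have $|s_b|>\tau$. At every other iteration, $|e_b|\le C\eta$ and $J_b\le C$, so (\ref{eq:g}) and (\ref{eq:gain}) hold. As $\delta\eta=o(\tau)$, the event $|s_b|\le\tau$ then requires
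\[
|w_b'(He_b+\zeta_{b+1})|\le C\tau\log n.
\]
By Lemma \ref{lem:batch} iii., this occurs for some $b<N$ with probability at most $CN\{(\log n)^{1-a}+m^{-1/2}\}$, which tends to zero. With probability tending to one, the run therefore coincides with the run that uses $\tau=0$.\qed

\subsection{Proof of Theorem \ref{th:gmm}}

Lemma \ref{lem:batch} was proved in the generality needed here. We add to $\mathcal X_n$ the requirement that $W_n$ be within $o(1)$ of $W$, and we keep the original coordinates. Let $\sigma>0$ be the minimum over $\Theta$ of the smallest singular value of $SH(\theta)$. For any $p\times d$ matrix $M$, write $E=A_b-M$ and $v=s_b/|s_b|$. An update then satisfies
\begin{equation}\label{eq:broy}
\begin{split}
A_{b+1}-M&=E(I-vv')+\frac{(y_b-Ms_b)v'}{|s_b|},\\
\|A_{b+1}-M\|_F^2&=\|E\|_F^2-|Ev|^2+\frac{|y_b-Ms_b|^2}{|s_b|^2}.
\end{split}
\end{equation}

\emph{Step 1: the analog of Lemma \ref{lem:burn}.} Set $\Phi(\theta)=|SG(\theta)|$ and $U_b=\|A_b-H_b\|_F$. By Assumption \ref{as:gmm} and compactness, $\Phi$ is Lipschitz and comparable to $|\theta-\theta^0|$ on $\Theta$. It suffices to verify (B1)--(B3). Take $M=H_b$, and call a step good if $|SEv|\le\sigma/4$.

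Property (B1) follows from the cap on the step length. For (B2), the bound (\ref{eq:E2}) gives $|y_b-H_bs_b|\le C(|s_b|+\delta)|s_b|$ at an update. Then (\ref{eq:broy}) yields
\[
U_{b+1}\le\sqrt{U_b^2-|Ev|^2}+C(|s_b|+\delta).
\]
A bad step has $|Ev|\ge\sigma/(4\|S\|)$, so we can take $\kappa=\sigma^2/(32\|S\|^2\bar U)$. Without an update, $U_{b+1}\le U_b+C|s_b|$.

At a far iteration, $|Sg_b-SG(\theta_b)|\le\Phi_b/10$ for large $K$. Since $A_b$ is bounded, $|s_b|$ is at least a constant multiple of $\gamma_0|Sg_b|$, and this exceeds $\tau$. If the step is good, then
\[
\tfrac34\sigma|s_b|\le|SA_bs_b|\le\gamma_0|Sg_b|.
\]
For small $\bar\gamma$, the step is therefore shorter than the cap. Hence $SA_bs_b=-\gamma_0Sg_b$ and $|SEs_b|\le\gamma_0|Sg_b|/3$. It follows that
\[
SG(\theta_{b+1})=SG(\theta_b)-\gamma_0Sg_b-SEs_b+O(\gamma_0^2\Phi_b^2).
\]
So $\Phi_{b+1}\le(1-\gamma_0/2)\Phi_b$, which proves (B3).

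\emph{Step 2: the analog of Lemma \ref{lem:learn}.} Now take $M=H$ and $J_b=\|E\|_F^2$, and suppose $J_b\le\bar J$. After the burn-in we take $\bar J$ small enough that $P_b$ exists and is bounded. By (\ref{eq:broy}), an update gives $J_{b+1}\le J_b-D_b+C\delta^2$ with $D_b=|Ev|^2$. It remains to choose $w_b$, before batch $b+1$ is drawn, so that (\ref{eq:gain}) holds.

If $b<b_0$ and $SA_b$ is singular, then $|SEv|=|SHv|\ge\sigma$. Any unit vector $w_b$ in the row space of $S$ will do.

Otherwise $s_b$ is a multiple of $P_bg_b$, where we put $P_b=(SA_b)^{-1}S$ for $b<b_0$. Let $w_b$ be a leading right singular vector of $EP_b$, chosen in the row space of $P_b$. Then
\[
|Ev|=\frac{|EP_bg_b|}{|P_bg_b|}\ge\frac{\|EP_b\|}{\|P_b\|}\cdot\frac{|w_b'g_b|}{|g_b|}.
\]
Since $P_bA_b=I$, we have $|P_b'x|\ge c|x|$ for all $x$, and so $\|EP_b\|\ge c\|E\|$. This gives the first bound in (\ref{eq:gain}) when $\|P_b\|$ is bounded. In particular it does so after the burn-in, and during the burn-in when $\|P_b\|\le2\|S\|/\sigma$.

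In the remaining case, the identity $SEP_b=S-SHP_b$ gives $\|SEP_b\|\ge\sigma\|P_b\|/2$. Hence $\|EP_b\|/\|P_b\|\ge c\ge c'\|E\|$, because $E$ is bounded.

For the second bound in (\ref{eq:gain}), the choice of $w_b$ gives $|w_b'g_b|\le C|P_bg_b|$. During the burn-in it also gives $|w_b'g_b|\le C|Sg_b|$. So the bound holds whether or not the step is shortened.

\emph{Step 3: the draws.} For small $J_b$, $\|P_b-H^\dagger\|^2\le CJ_b$, and $H^\dagger H=I$. The proofs of Theorem \ref{th:main}, of the expansion of $\bar\theta$ and of Proposition \ref{prop:tau} now apply with $H^\dagger$ in place of $H^{-1}$.

Equation (\ref{eq:gbar}) is unchanged. With $\rho_n=(I-HH^\dagger)G_n(\theta^0)$, it gives
\[
\check\theta-\theta_n^L=(I-P_NH)(\bar\theta-\theta_n^L)-P_N\rho_n-P_Nr.
\]
Since $H^\dagger\rho_n=0$, the new term is $P_N\rho_n=(P_N-H^\dagger)\rho_n=\tO_p(m^{-\beta/2}n^{-1/2})$. As $\sqrt n\,G_n(\theta^0)\overset{d}{\to}\mathcal N(0,\Sigma_x)$, part i.\ follows. Without simulation $\Sigma=\Sigma_x$, and the proof of Theorem \ref{th:inf} ii.\ gives part ii.

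For part iii., each chain satisfies (\ref{eq:AR}). Given the data, $m$ times the cross-covariance of their two vectors $\zeta_b$ equals the sample variance of $\E_u\psi(\theta^0;x_i,u)$. This converges in probability to $\Sigma_x$. Apply the argument for Theorem \ref{th:inf} ii.\ to the two autoregressions stacked together, with $f$ a product of one coordinate from each.\qed

\end{document}
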